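\documentclass[oneside,leqno,11pt]{amsart}

\usepackage[marginratio=1:1]{geometry}
\usepackage{amssymb}
\usepackage{mathpazo}

\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newenvironment{claimproof}
  {\begin{proof}[Proof of claim]\renewcommand{\qedsymbol}{$\dashv$}}
  {\end{proof}}

\newcommand{\fr}[1]{\mathfrak{#1}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\boxhead}[1]{\vspace{6pt}\noindent\fbox{#1}\ }
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\title{An explicit Borel Tukey morphism from $\mathfrak b$ to $\mathfrak p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Coskey, M\'atrai and Stepr\=ans showed that the inequality
  $\fr p\leq\fr b$ is witnessed by a Borel Tukey morphism, one of
  whose two maps is continuous.  We give a short and elementary proof
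  of their theorem.  Each map is defined by a one-line formula, and
  the verification rests on a single counting argument.  We then
  observe that the Borel map in our construction respects almost
  equality and is of Baire class~$2$.
\end{abstract}

\maketitle

\section{Introduction}

A cardinal invariant of the continuum records how many reals are
needed to accomplish some task.  For example, the \emph{bounding
number} $\fr b$ is the smallest size of a subset of $\omega^\omega$
with no upper bound in the eventual domination order $\leq^*$.  For a
second example, call a family $\mathcal F\subset[\omega]^\omega$
\emph{centered} if each of its finite subfamilies has infinite
intersection, and call an infinite set $A$ a \emph{pseudo-intersection}
of $\mathcal F$ if $A\subset^*B$ (that is, $A\smallsetminus B$ is
finite) for every $B\in\mathcal F$.  The \emph{pseudo-intersection
number} $\fr p$ is the smallest size of a centered family without a
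pseudo-intersection.  The inequality $\fr p\leq\fr b$ is classical;
background may be found in \cite{blass}.

Vojt\'a\v{s} \cite{voj} observed that many inequalities of this kind
come from pairs of maps, now called Tukey morphisms.  Blass
\cite{blass-borel} asked when the maps can be taken to be Borel.  This
is a real restriction, as was shown by Mildenberger \cite{mildenberger}
for the unsplitting relations and more recently by Goto \cite{goto} for
the Ramsey homogeneity relations.  Coskey, M\'atrai and Stepr\=ans
\cite{cms}, following a proposal of Coskey and Schneider \cite{invar},
extended the study to invariants such as $\fr p$, whose definitions
carry a side condition.  We need just one instance of their definition.

\begin{defn}
  A \emph{morphism from $\fr b$ to $\fr p$} consists of maps
  $\psi\colon\omega^\omega\to[\omega]^\omega$ and
  $\phi\colon[\omega]^\omega\to\omega^\omega$ such that the range of
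  $\psi$ is centered, and $f\leq^*\phi(A)$ whenever
  $A\subset^*\psi(f)$.  The morphism is \emph{Borel} if both maps are
  Borel, where $[\omega]^\omega$ is topologized as a subspace of
  $2^\omega$.
\end{defn}

Such a $\psi$ sends each unbounded family to a centered family without
a pseudo-intersection, so a morphism yields $\fr p\leq\fr b$.  The usual
proof of the inequality does not have this form.  It assigns to each
increasing $f$ the set $\set{(n,m):m\geq f(n)}$.  But any one column of
$\omega\times\omega$ is a pseudo-intersection of all these sets, and so
the complements of the columns have to be added to the family by hand.

Nevertheless, it is proved in \cite[Section~3]{cms} that a Borel
morphism exists, and that $\psi$ can even be made continuous.  That
argument, which is also outlined in \cite[Lemma~7.5]{invar}, is the
only one we know of.  It constructs a separate map on each of countably
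many auxiliary trees and glues these maps together.  It then obtains
$\phi$ from a Borel map into the hyperspace of compact subsets of
$\omega^\omega$.

Our purpose is to prove the same theorem directly.  We owe to
\cite{cms} the guiding idea: a point which serves $k$ functions at once
should bound their first $k$ values, and should otherwise leave room
for only boundedly many possibilities.  The use of finite
approximations as the points of a countable set goes back to Hausdorff
\cite{hausdorff}, and our approximations are a variant of the slaloms
familiar from the work of Bartoszy\'nski \cite{bart}.  The new step is
to count the possible values at \emph{one coordinate}, where
\cite{cms} counts branches through a tree.  This makes both the gluing
and the hyperspace unnecessary.

The next section contains the whole proof, which depends on no outside
results.  In the third section we compare it with the original and
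read off two further properties of $\phi$.

\section{A morphism from finite slaloms}

We now state and prove the theorem of Coskey, M\'atrai and Stepr\=ans.
All intervals below are intervals of natural numbers.

\begin{thm}
  \label{thm:main}
  There are maps $\psi\colon\omega^\omega\to[\omega]^\omega$ and
  $\phi\colon[\omega]^\omega\to\omega^\omega$, with $\psi$ continuous
  and $\phi$ Borel, such that:
  \begin{enumerate}
  \item the range of $\psi$ is centered, and
  \item if $A\subset^*\psi(f)$ then $f\leq^*\phi(A)$.
  \end{enumerate}
\end{thm}

\begin{proof}
  We will replace $\omega$ by a countable set of finite slaloms.  Then
  $\psi(f)$ will consist of the slaloms through which $f$ passes, and
  $\phi(A)(n)$ will be the largest value that the slaloms in $A$ all
  permit at coordinate $n$.

  Let $\Omega$ be the set of finite sequences $s=(s_0,\ldots,s_{l-1})$
  of subsets of $\omega$, of any length $l=\lh(s)$, such that for each
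  $n<l$ either
  \begin{enumerate}
  \item[(i)] $s_n\subset[0,l)$, or
  \item[(ii)] $s_n\supset[l,\infty)$ and $s_n$ has at most $n$ elements
    below $l$.
  \end{enumerate}
  For each $l$, the set of members of $\Omega$ of length $l$ is finite
  and nonempty.  Thus $\Omega$ is countably infinite, and we may use
  $[\Omega]^\omega$ in place of $[\omega]^\omega$.  For
  $f\in\omega^\omega$ and $A\in[\Omega]^\omega$, put
  \begin{align*}
    \psi(f)&=\set{s\in\Omega: f(n)\in s_n\text{ for all }n<\lh(s)},\\
    \phi(A)(n)&=\max V_n(A),\quad\text{where }
      V_n(A)=\bigcap\set{s_n: s\in A,\ \lh(s)>n}.
  \end{align*}
  We take $\max\emptyset=0$.  The following claim shows that $\phi$ is
  well defined.

  \begin{claim}
    \label{claim:finite}
    For every $A\in[\Omega]^\omega$ and every $n$, the set $V_n(A)$ is
    finite.
  \end{claim}

  \begin{claimproof}
    Since $A$ is infinite, its members have arbitrarily large lengths.
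    If one of the sets $s_n$ being intersected satisfies (i), we are
    done.  Otherwise they all satisfy (ii).  Then $V_n(A)$ has at most
    $n$ elements below $l$ for arbitrarily large $l$, and so it has at
    most $n$ elements altogether.
  \end{claimproof}

  For (a), let $f_1,\ldots,f_k\in\omega^\omega$ and write
  $F_n=\set{f_1(n),\ldots,f_k(n)}$.  Take any $l\geq k$ so large that
  $F_n\subset[0,l)$ for all $n<k$, and let
  \[
    s_n=\begin{cases}
      F_n & \text{if }n<k,\\
      F_n\cup[l,\infty) & \text{if }k\leq n<l.
    \end{cases}
  \]
  The entries with $n<k$ satisfy (i), and the rest satisfy (ii) because
  $|F_n|\leq k\leq n$.  Hence $\psi(f_1)\cap\cdots\cap\psi(f_k)$ has a
  member of every sufficiently large length, and is infinite.  In
  particular $\psi$ takes its values in $[\Omega]^\omega$.

  For (b), suppose that $A\subset^*\psi(f)$.  If $n$ is large enough,
  then every $s\in A$ with $\lh(s)>n$ belongs to $\psi(f)$, and so has
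  $f(n)\in s_n$.  For such $n$ we have $f(n)\in V_n(A)$, and therefore
  $f(n)\leq\phi(A)(n)$.

  Finally, $\psi$ is continuous because whether $s\in\psi(f)$ depends
  only on the first $\lh(s)$ values of $f$.  And $\phi$ is Borel because
  \begin{equation}
    \label{eq:borel}
    \phi(A)(n)\leq m\iff
    (\forall v>m)\,(\exists s\in A)\;
    \bigl[\,\lh(s)>n\text{ and }v\notin s_n\,\bigr],
  \end{equation}
  and for fixed $n$ and $m$ the right-hand side is a $G_\delta$
  condition on $A$.
\end{proof}

\section{Remarks on the construction}

Nothing in this section is needed for Theorem~\ref{thm:main}.

\boxhead{Comparison} The proof in \cite{cms} uses, for each $k$, a tree
which branches infinitely on its first $k$ levels and is binary
thereafter.  Each tree comes with an embedding of $\omega^\omega$ and
with a map under which any $k$ branches have images with infinite
intersection, while any $k+1$ distinct branches do not.  Above, the
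number $k$ plays no part in the definitions of $\Omega$, $\psi$ or
$\phi$.  It appears only in the verification of (a), as the coordinate
at which one particular slalom switches from (i) to (ii).

The original proof goes on to show that the sets
$\set{f:A\smallsetminus n\subset\psi(f)}$ are compact.  It shows that
they depend on $A$ in a Borel way, using a criterion for compact-valued
maps together with Suslin's theorem, and then diagonalizes against
their least upper bounds.  Above, Claim~\ref{claim:finite} takes the
place of compactness, and the formula \eqref{eq:borel} takes the place
of the descriptive set theory.  The diagonalization is absorbed by the
condition $\lh(s)>n$ in the definition of $V_n(A)$.

\boxhead{Invariance} Suppose that $A\subset^*B$ are infinite subsets of
$\Omega$.  For large $n$, each member of $A$ of length greater than $n$
lies in $B$, so that $V_n(B)\subset V_n(A)$.  Thus
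\[
  A\subset^*B\implies\phi(B)\leq^*\phi(A).
\]
In particular $A=^*B$ implies $\phi(A)=^*\phi(B)$.  Invariance of this
kind is of interest in the applications to countable Borel equivalence
relations in \cite{invar}.

\boxhead{Complexity} By \eqref{eq:borel}, each set
$\set{A:\phi(A)(n)=m}$ is a difference of two $G_\delta$ sets.  The
$\phi$-preimage of an open set is therefore $\boldsymbol\Sigma^0_3$,
which is to say that $\phi$ is of Baire class~$2$.  Some discontinuity
is unavoidable: it is shown at the end of \cite[Section~3]{cms} that no
Borel morphism from $\fr b$ to $\fr p$ has $\phi$ continuous.

\end{document}
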